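\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}
\title{A short proof that the two Bessel functions of $GL(n)$ agree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A generic irreducible representation of $p$-adic $GL(n)$ has two Bessel functions, one coming from its Bessel distribution and one from a stable integral of Whittaker functions. We give a short proof of Chai's theorem that they are equal. Beyond the facts needed to define and normalize the two functions, it uses only orthogonality of characters on a lattice. We also recover Chai's weak kernel formula.
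\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a $p$-adic field and $\pi$ an irreducible smooth generic representation of $GL(n,F)$. Two functions on the open Bruhat cell $\Omega$ are known as the Bessel function of $\pi$. One is the locally constant function $j_0$ which represents the Bessel distribution of $\pi$ on $\Omega$ (\cite{Ba01}). The other, $j_\pi$, is determined by the identity
\[
\int_{N_n}^{*}W(gu)\psi^{-1}(u)\,du=j_\pi(g)W(I),
\]
in which $W$ is a Whittaker function of $\pi$ and the integral is a limit over large compact open subgroups (\cite{So84,Ba05}). Baruch identified the two for $n=2,3$ (\cite{Ba97,Ba04}), and Chai did so for all $n$ (\cite{Ch17}). The identification is an input to the recent work of Cai, Chai and Liu on the regularity of Bessel distributions (\cite{CCL26}). Our purpose is to give it a simpler proof. The normalizations, recalled below, are those of \cite{Ch17}.

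\begin{mainthm}[Chai]\label{A}
For every irreducible smooth generic representation $\pi$ of $GL(n,F)$, the functions $j_0$ and $j_\pi$ are equal on $\Omega$.
\end{mainthm}

In \cite{Ch17} this is deduced from the next result, which extends formulas of Soudry for $n=2$ and Baruch for $n=3$.

\begin{mainthm}[Chai's weak kernel formula]\label{B}
Let $\pi$ be as above and let $W$ be a Whittaker function of $\pi$. Suppose that $W$ is a Howe vector or that $\pi$ is supercuspidal. Then, for $b\in A_n$,
\[
W(b\omega_n)=\int\cdots\int j_\pi(b\omega_nh^{-1})\,W(h)\,
\frac{d\xi_1}{|a_1|^{n-1}}\,\frac{d\xi_2}{|a_2|^{n-2}}\cdots\frac{d\xi_{n-1}}{|a_{n-1}|}.
\]
Here $\xi_k\in F^{k-1}\times F^\times$ has last entry $a_k$, and $h$ is the lower triangular matrix whose $k$-th row is $(\xi_k,0,\dots,0)$ for $k<n$ and whose last row is $(0,\dots,0,1)$. The integral is iterated, with $\xi_1$ innermost.
\end{mainthm}

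We reverse the order of the argument. A kernel formula with $j_0$ in place of $j_\pi$ follows almost at once from the definition of $j_0$ (Lemma \ref{kernel}). Next, integrating a Whittaker function against $\psi^{-1}$ over a suitable large subgroup of $N_n$ turns its restriction to $GL(n-1)$ into an approximate identity (Lemma \ref{delta}). Substituting the second lemma into the first gives Theorem \ref{A}. The subgroup is built one column at a time, each column much larger than the preceding ones, so that smoothness supplies all the invariance we need.

The shortest earlier proof known to us is a second one by Chai, \cite[Theorem 3.2]{Ch16}, which covers all split groups. It rests on two substantial theorems of Lapid and Mao. One is the stability and non-vanishing of the Whittaker integral of matrix coefficients (\cite[Proposition 2.3]{LM15}). The other is the compact support along $N_n$ of averaged Whittaker functions on $\Omega$ (\cite{LM13}); the proof in \cite{Ch17} also depends on this, in the form given in \cite{Ba05}. Moreover, \cite{Ch16} normalizes the Whittaker functionals by means of the first theorem, and comparison with the normalization of \cite{Ch17} is a further computation (see \cite[Lemma 4.4]{LM15} for unitary $\pi$).

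Our argument is special to $GL(n)$, but it uses neither theorem and produces the exact constant. It needs neither Howe vectors nor Theorem \ref{B}. Even the existence of $j_\pi$ enters only in its last line.

Both lemmas have antecedents. Lemma \ref{kernel} is a pointwise variant of \cite[Lemma 3.2]{Ch17}, with the roles of $\pi$ and its contragredient exchanged. The computation in Lemma \ref{delta} belongs to the method of Gelfand and Kazhdan (\cite{GK75}). It is modelled on the description of Howe vectors in \cite[Theorem 5.2]{Ch17}, and is related to \cite[Lemma 4.4]{LM15}. We prove both lemmas in full.

Sections 2 and 3 recall the two definitions and give the first lemma. Section 4 gives the second, and Section 5 completes the proof of Theorem \ref{A}. Section 6 treats Theorem \ref{B}.

\medskip
\noindent\textbf{Notations.}
Let $\CO$ be the ring of integers of $F$, $\fp=\varpi\CO$ its maximal ideal, and $\psi$ a character of $F$ of conductor $\CO$. We use the self-dual measure on $F$ and product measures on $F^k$. For a lattice $L$ of column vectors, $L^\perp$ is the lattice of row vectors $\xi$ with $\psi(\xi x)=1$ for all $x\in L$. Thus $\vol(L)\vol(L^\perp)=1$.

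Fix $n\ge2$. We embed $G_k=GL(k,F)$ in $G_n$ by $h\mapsto\operatorname{diag}(h,I_{n-k})$, with $G_0=\{I\}$. Let $N_k$, $A_k$ and $\bar B_k$ be its upper unipotent, diagonal and lower triangular subgroups. Let $\omega_n$ be the antidiagonal permutation matrix, so that $\Omega=N_nA_n\omega_nN_n$. For $u\in N_n$ put $\psi(u)=\psi(\sum_i u_{i,i+1})$.

For $1\le k<n$, let $e_k$ be the row $(0,\dots,0,1)\in F^k$. For a column $x\in F^k$ put
\[
u_k(x)=\begin{pmatrix}I_k&x\\&1\end{pmatrix}\in N_{k+1}.
\]
Then
\begin{equation}\label{conj}
hu_k(x)h^{-1}=u_k(hx)\quad(h\in G_k),\qquad \psi(u_k(x))=\psi(e_kx).
\end{equation}
For a row $\xi\in F^{k-1}\times F^\times$, let $r_k(\xi)\in\bar B_k$ be $I_k$ with its last row replaced by $\xi$. Columns give coordinates on $N_n$, and rows give coordinates on $\bar B_{n-1}$:
\begin{align*}
u&=u_{n-1}(x_{n-1})\cdots u_1(x_1), & du&=\textstyle\prod_k dx_k,\\
h&=r_1(\xi_1)\cdots r_{n-1}(\xi_{n-1}), & dh&=\textstyle\prod_k|a_k|^{-(n-k)}d\xi_k,
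\end{align*}
where $a_k$ is the last entry of $\xi_k$. The group $\bar B_{n-1}$ embeds in $N_{n-1}\backslash G_{n-1}$ as an open set with null complement, and we give this quotient the invariant measure extending $dh$.

Let $\tilde\pi$ be the contragredient of $\pi$. Let $l$ and $l'$ be nonzero Whittaker functionals on $\pi$ and $\tilde\pi$, for $\psi$ and $\psi^{-1}$ respectively. Put $W_v(g)=l(\pi(g)v)$ and $W'_{\tilde v}(g)=l'(\tilde\pi(g)\tilde v)$. The functions $W_v$ form the Whittaker model $\CW$, on which $G_n$ acts by right translation $R$.

\section{Bessel functions}

Let $U^{(1)}\subset U^{(2)}\subset\cdots$ be compact open subgroups with union $N_n$. By \cite{Ba05}, for $g\in\Omega$ and $W\in\CW$ the limit below exists and does not depend on the sequence. As a function of $W$ it is a Whittaker functional, so there is a unique number $j_\pi(g)$ with
\begin{equation}\label{jpi}
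\lim_{i\to\infty}\int_{U^{(i)}}W(gu)\psi^{-1}(u)\,du=j_\pi(g)W(I)\qquad(W\in\CW).
\end{equation}
This is the definition of $j_\pi$. We assume nothing else about it.

\section{Bessel distributions}

For $f\in C_c^\infty(G_n)$, define $v_f\in\pi$ by
\[
\langle v_f,\tilde v\rangle=\int_{G_n}f(g)W'_{\tilde v}(g^{-1})\,dg\qquad(\tilde v\in\tilde\pi).
\]
The Bessel distribution is $B(f)=l(v_f)$. By \cite[Theorem 2.3]{Ba01}, there is a locally constant function $j_0$ on $\Omega$ such that
\begin{equation}\label{j0}
B(f)=\int_\Omega f(g)j_0(g)\,dg\qquad(f\in C_c^\infty(\Omega)).
\end{equation}
Rescaling $l'$ rescales $j_0$, so Theorem \ref{A} presupposes a normalization. By \cite{Be84}, $l'$ can be scaled so that
\begin{equation}\label{norm}
\langle v,\tilde v\rangle=\int_{N_{n-1}\backslash G_{n-1}}W_v(h)W'_{\tilde v}(h)\,dh
\end{equation}
whenever one of the two factors has compact support in $N_{n-1}\backslash G_{n-1}$. This is the choice made in \cite[\S3]{Ch17}, and we adopt it.

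The linear form $l\circ\pi(f)$ is smooth, hence lies in $\tilde\pi$, and there is a familiar symmetry (cf.\ \cite[Lemma 2.1]{FLO12}):
\begin{equation}\label{sym}
B(f)=l'(l\circ\pi(f)).
\end{equation}
Indeed, let $f$ be left invariant under a compact open subgroup $K$, and let $l_K\in\tilde\pi$ be the average of $l$ over $K$. Since $K$ fixes $v_f$ and every vector in the image of $\pi(f)$, we get $B(f)=\langle v_f,l_K\rangle=l'(l_K\circ\pi(f))=l'(l\circ\pi(f))$.

\begin{lemma}\label{kernel}
Let $C\subset\bar B_{n-1}$ be compact and open, and suppose that the restriction of $W\in\CW$ to $G_{n-1}$ vanishes outside $N_{n-1}C$. If $g\in G_n$ and $gC^{-1}\subset\Omega$, then
\[
W(g)=\int_C j_0(gh^{-1})W(h)\,dh.
\]
\end{lemma}

\begin{proof}
Write $W=W_v$. Since $C$ is compact, there is a compact open subgroup $K$ fixing $v$ such that, for each $h\in C$, the set $gKh^{-1}$ lies in $\Omega$ and $j_0$ is constant on it. Put $f_h=\vol(K)^{-1}\mathbf 1_{gKh^{-1}}$ for $h\in G_n$, and $\tilde v=l\circ\pi(f_I)$. Then $\langle v,\tilde v\rangle=W(g)$ and $\tilde\pi(h)\tilde v=l\circ\pi(f_h)$. By \eqref{sym} and \eqref{j0},
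\[
W'_{\tilde v}(h)=B(f_h)=j_0(gh^{-1})\qquad(h\in C).
\]
The assertion is now \eqref{norm}.
\end{proof}

\section{Averages of Whittaker functions}

Let $W\in\CW$, and for $1\le k<n$ let $L_k\subset F^k$ be a lattice containing $\varpi^{-1}\CO^k$. Define $W_k\in\CW$ and $C_k\subset\bar B_k$ by
\begin{equation}\label{Wk}
W_0=W,\qquad W_k(g)=\int_{L_k}W_{k-1}(gu_k(x))\psi(-e_kx)\,dx,\qquad C_k=r_k(e_k+L_k^\perp).
\end{equation}
The set $C=C_1\cdots C_{n-1}$ is compact and open in $\bar B_{n-1}$. On it all $|a_k|=1$, so $\vol(C)=\prod_k\vol(L_k)^{-1}$.

\begin{lemma}\label{delta}
Suppose that $C_k$ fixes $W_{k-1}$ for each $k$. Then the restriction of $W_{n-1}$ to $G_{n-1}$ vanishes outside $N_{n-1}C$ and equals $W(I)/\vol(C)$ on $C$.
\end{lemma}

\begin{proof}
We show by induction that $W_k|_{G_k}$ vanishes outside $N_kC_1\cdots C_k$ and equals $W(I)\prod_{i\le k}\vol(L_i)$ on $C_1\cdots C_k$. This is trivial for $k=0$. Let $k\ge1$, and let $h\in G_k$ have last row $\xi=e_kh$. By \eqref{conj},
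\[
W_k(h)=W_{k-1}(h)\int_{L_k}\psi((\xi-e_k)x)\,dx,
\]
which is zero unless $\xi\in e_k+L_k^\perp$. For such $\xi$, the matrix $hr_k(\xi)^{-1}$ has last row $e_k$. Hence $h=uh'r_k(\xi)$ with $u\in N_k$ and $h'\in G_{k-1}$. As $r_k(\xi)\in C_k$ fixes $W_{k-1}$,
\[
W_k(h)=\vol(L_k)\,\psi(u)\,W_{k-1}(h').
\]
Both claims now follow from those for $k-1$.
\end{proof}

\section{Bessel distributions and Bessel functions}

\begin{thm}\label{main}
Let $g\in\Omega$ and $W\in\CW$. Every compact set $S\subset N_n$ is contained in a compact open subgroup $U$ of $N_n$ such that
\[
\int_UW(gu)\psi^{-1}(u)\,du=j_0(g)W(I).
\]
Consequently $j_\pi(g)=j_0(g)$.
\end{thm}

\begin{proof}
Fix a compact open subgroup $K$ of $G_n$ such that $gK\subset\Omega$ and $j_0$ is constant on $gK$. We choose the lattices in \eqref{Wk} one after another, together with compact open subgroups $U_k\subset N_{k+1}$, starting from $U_0=\{I\}$.

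At step $k$, the function $W_{k-1}$ and the group $U_{k-1}$ are already determined. Being compact, $U_{k-1}$ preserves a lattice $\Lambda\subset F^k$. Take $L_k=\varpi^{-m}\Lambda$. As $m\to\infty$, these lattices exhaust $F^k$ and the sets $C_k$ shrink to $I$. So for $m$ large:
\begin{enumerate}
\item $L_k$ contains $\varpi^{-1}\CO^k$ and the coordinate $x_k$ of every element of $S$;
\item $C_k$ lies in $K$ and fixes the smooth vector $W_{k-1}$.
\end{enumerate}
By \eqref{conj}, $U_{k-1}$ normalizes $u_k(L_k)$, so $U_k=u_k(L_k)U_{k-1}$ is a compact open subgroup of $N_{k+1}$.

The group $U=U_{n-1}$ contains $S$, and $C\subset K$. By \eqref{Wk} and Lemmas \ref{delta} and \ref{kernel},
\[
\int_UW(gu)\psi^{-1}(u)\,du=W_{n-1}(g)=\frac{W(I)}{\vol(C)}\int_Cj_0(gh^{-1})\,dh=j_0(g)W(I).
\]
Since $S$ is arbitrary, $N_n$ is the union of an increasing sequence of such subgroups. Using this sequence in \eqref{jpi}, with $W(I)\ne0$, gives $j_\pi(g)=j_0(g)$.
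\end{proof}

This completes the proof of Theorem \ref{A}.

\section{Kernel formula}

We prove Theorem \ref{B} with $b\omega_n$ replaced by any $g$ in $\omega_n\bar B_n$. This set contains $A_n\omega_n$, lies in $\Omega$, and is stable under right multiplication by $\bar B_n$.

For $m\ge1$, let $J_m$ be the group of matrices $y$ with $(y-I)_{st}\in\fp^{m(1+2(s-t))}$ for all $s,t$. A \emph{Howe vector} of level $m$ is a function $W\in\CW$ that is fixed by $J_m\cap\bar B_n$ and satisfies $R(u)W=\psi(u)W$ for $u\in J_m\cap N_n$.

\begin{proof}[Proof of Theorem \ref{B} for Howe vectors]
Take $L_k=\prod_{i=1}^k\fp^{-m(1+2(k-i))}$. Then $u_k(L_k)\subset J_m\cap N_n$ and $C_k\subset J_m\cap\bar B_n$. So each $W_k$ is a positive multiple of $W$, and Lemma \ref{delta} applies. It shows that $W|_{G_{n-1}}$ vanishes outside $N_{n-1}C$. Lemma \ref{kernel} and Theorem \ref{A} give the formula. The integrand is locally constant and compactly supported on $\bar B_{n-1}$, so the order of integration is immaterial.
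\end{proof}

The supercuspidal case is independent of Theorem \ref{A}. We include it for completeness. The argument is the Fourier inversion of \cite{Ba04} and \cite[\S4]{Ch17}, condensed into a single recursion.

\begin{proof}[Proof of Theorem \ref{B} for supercuspidal $\pi$]
We use the standard fact that each $W\in\CW$ has compact support modulo the product of $N_n$ and the center (\cite[\S6]{CS80}). It implies that $u\mapsto W(gu)$ has compact support on $N_n$ for each $g\in\Omega$. Indeed, $\det(gu)$ is constant, so there is a compact set $D$ such that $W(gu)\neq0$ forces $u'gu\in D$ for some $u'\in N_n$. The set $N_ngN_n$ is closed, since it consists of the matrices with the same $n$ lower left corner minors as $g$. The map $(u',u)\mapsto u'gu$ is a homeomorphism onto it. Hence $u$ stays in a compact set.

Let $Y_k=u_{n-1}(F^{n-1})\cdots u_k(F^k)$, so that $Y_1=N_n$ and $Y_n=\{I\}$. For $g\in\omega_n\bar B_n$ and $W\in\CW$ put
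\[
T_k(g,W)=\int_{Y_k}W(gy)\psi^{-1}(y)\,dy.
\]
Then $T_n(g,W)=W(g)$ and $T_1(g,W)=j_\pi(g)W(I)$. For $k<n$, the function
\[
\phi(x)=\int_{Y_{k+1}}W(gyu_k(x))\psi^{-1}(y)\,dy
\]
belongs to $C_c^\infty(F^k)$, and $\phi(0)=T_{k+1}(g,W)$.

Let $r=r_k(\xi_k)$. By \eqref{conj}, the substitution $y\mapsto ryr^{-1}$ on $Y_k$ has Jacobian $|a_k|^{n-k}$, preserves $\psi$ on $Y_{k+1}$, and turns $\psi(u_k(x))$ into $\psi(\xi_kx)$. Therefore
\[
T_k(gr^{-1},R(r)W)=|a_k|^{n-k}\int_{F^k}\phi(x)\psi(-\xi_kx)\,dx.
\]
Fourier inversion at $0$ gives the absolutely convergent integral
\[
T_{k+1}(g,W)=\int_{F^{k-1}\times F^\times}T_k\bigl(g\,r_k(\xi_k)^{-1},R(r_k(\xi_k))W\bigr)\,\frac{d\xi_k}{|a_k|^{n-k}}.
\]
Apply this for $k=n-1,\dots,1$ in turn. With $h=r_1(\xi_1)\cdots r_{n-1}(\xi_{n-1})$, the innermost integrand is $T_1(gh^{-1},R(h)W)=j_\pi(gh^{-1})W(h)$, as required.
\end{proof}

\begin{thebibliography}{CCL26}

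\bibitem[Ba97]{Ba97} E.~M. Baruch, \emph{On Bessel distributions for $GL_2$ over a $p$-adic field}, J. Number Theory \textbf{67} (1997), 190--202.

\bibitem[Ba01]{Ba01} E.~M. Baruch, \emph{On Bessel distributions for quasi-split groups}, Trans. Amer. Math. Soc. \textbf{353} (2001), 2601--2614.

\bibitem[Ba04]{Ba04} E.~M. Baruch, \emph{Bessel distributions for $GL(3)$ over the $p$-adics}, Pacific J. Math. \textbf{217} (2004), 11--27.

\bibitem[Ba05]{Ba05} E.~M. Baruch, \emph{Bessel functions for $GL(n)$ over a $p$-adic field}, in: Automorphic representations, $L$-functions and applications: progress and prospects, de Gruyter, 2005, 1--40.

\bibitem[Be84]{Be84} J. Bernstein, \emph{$P$-invariant distributions on $GL(N)$ and the classification of unitary representations of $GL(N)$ (non-Archimedean case)}, in: Lie group representations II, Lecture Notes in Math. 1041, Springer, 1984, 50--102.

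\bibitem[CCL26]{CCL26} L. Cai, J. Chai and Y. Liu, \emph{Bessel distributions and Kloosterman sums}, arXiv:2606.29852.

\bibitem[CS80]{CS80} W. Casselman and J. Shalika, \emph{The unramified principal series of $p$-adic groups II. The Whittaker function}, Compositio Math. \textbf{41} (1980), 207--231.

\bibitem[Ch16]{Ch16} J. Chai, \emph{Local integrability of Bessel functions on split groups}, arXiv:1610.03616.

\bibitem[Ch17]{Ch17} J. Chai, \emph{A weak kernel formula for Bessel functions}, Trans. Amer. Math. Soc. \textbf{369} (2017), 7139--7167. Numbering refers to arXiv:1512.02365.

\bibitem[FLO12]{FLO12} B. Feigon, E. Lapid and O. Offen, \emph{On representations distinguished by unitary groups}, Publ. Math. IH\'ES \textbf{115} (2012), 185--323.

\bibitem[GK75]{GK75} I.~M. Gelfand and D. Kazhdan, \emph{Representations of the group $GL(n,K)$ where $K$ is a local field}, in: Lie groups and their representations, Halsted, 1975, 95--118.

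\bibitem[LM13]{LM13} E. Lapid and Z. Mao, \emph{Stability of certain oscillatory integrals}, Int. Math. Res. Not. (2013), no.~3, 525--547.

\bibitem[LM15]{LM15} E. Lapid and Z. Mao, \emph{A conjecture on Whittaker--Fourier coefficients of cusp forms}, J. Number Theory \textbf{146} (2015), 448--505.

\bibitem[So84]{So84} D. Soudry, \emph{The $L$ and $\gamma$ factors for generic representations of $GSp(4,k)\times GL(2,k)$ over a local non-Archimedean field $k$}, Duke Math. J. \textbf{51} (1984), 355--394.

\end{thebibliography}
\end{document}
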